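\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{definition}{Definition}
\newtheorem*{claim}{Claim}

\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\T{\mathbb T}
\def\e{\mathbf e}
\def\m{\mathbf m}
\def\cP{\mathcal P}
\def\cL{\mathcal L}
\def\cT{\mathcal T}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Automorphisms of Hessenberg varieties]
{Automorphisms and isomorphisms of Hessenberg varieties of arbitrary matrices}
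\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Hess(A,h)\subset\Fl(\C^n)$ be the Hessenberg variety of an arbitrary complex matrix $A$ and a Hessenberg function with $h(j)>j$ for $j<n$. We compute the reductive part of $\Aut^0(\Hess(A,h))$ and the component group of $\Aut(\Hess(A,h))$, and we classify these varieties up to isomorphism. When $A$ is either regular or semisimple, we determine the whole automorphism group. Earlier results concern matrices which are both regular and semisimple.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex matrix of order $n$ and $h\colon[n]\to[n]$ a Hessenberg function, that is, a nondecreasing function with $h(j)\ge j$. They define the Hessenberg variety
\[
\Hess(A,h)=\{V=(V_1\subset\dots\subset V_n)\in\Fl(\C^n)\mid AV_j\subset V_{h(j)}\ \text{ for all } j\},
\]
which we endow with the reduced structure. We always assume that $h$ is \emph{connected}, meaning that $h(j)\ge j+1$ for $j<n$. Then $\Hess(A,h)$ is connected, but it may be singular and reducible (see \cite{IP}). It equals $\Fl(\C^n)$ exactly when $A$ is a scalar or $h=(n,\dots,n)$.

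The automorphism group of $X=\Hess(A,h)\ne\Fl(\C^n)$ has been studied when $A$ has $n$ distinct eigenvalues, so that $X$ is a GKM manifold. Jang, Kuroki, Masuda, Sato and Zeng \cite[Theorem 1.1]{JKMSZ} proved that the reductive part of $\Aut^0(X)$ is a torus of dimension $n-1$, and that $\pi_0\Aut(X)$ embeds in the automorphism group of the GKM graph. Masuda, Sato and Zeng \cite{MSZ} recently showed that the unipotent part is trivial. For $h=(n-1,n,\dots,n)$, Brosnan et al.\ \cite{BEHLLMS} determined $\Aut(X)$ and the isomorphism classes.

Here we remove the hypothesis on $A$ and determine the component group exactly. Call $j\in[n-2]$ a \emph{corner} of $h$ if $h(j)<h(j+1)$, and a \emph{cut} if $h(j)=j+1$. Every cut is a corner, and the conditions at the corners define $\Hess(A,h)$. There are three cases for $h\neq(n,\dots,n)$:
\begin{enumerate}
\item[(I)] $h=(2,3,\dots,n,n)$;
\item[(II)] every corner is a cut, but $h\ne(2,3,\dots,n,n)$;
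\item[(III)] some corner is not a cut.
\end{enumerate}
Let $\Spec A$ be the set of eigenvalues of $A$.

\begin{definition}
A rational function $\psi$ is \emph{admissible} for $(A,h)$ if it is injective on $\Spec A$, has no pole or critical point there, and is moreover a M\"obius transformation in case (II) and an affine transformation in case (III). We write $\Gamma(A,h)$ for the group of permutations of $\Spec A$ which preserve the Jordan types and are induced by admissible functions.
\end{definition}

Let $n_\lambda$ be the algebraic multiplicity of $\lambda\in\Spec A$, and $b(\lambda,i)$ the number of Jordan blocks $J_i(\lambda)$ of $A$. We call $\lambda$ semisimple if all its blocks have size one. Two integers enter the answer. The first is
\[
s=\begin{cases}
\#\{\text{non-semisimple eigenvalues}\}&\text{in case (I)},\\
1&\text{in case (II), if $A$ is not semisimple and $|\Spec A|\le2$},\\
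1&\text{in case (III), if $|\Spec A|=1$},\\
0&\text{otherwise.}
\end{cases}
\]
The second is
\begin{equation}\label{eq:e}
e=\#\{(\lambda,j)\mid \lambda\text{ is semisimple and } j,j+1,\dots,j+n-n_\lambda-1\text{ are all cuts}\},
\end{equation}
except when $A$ is semisimple with exactly two eigenvalues $\lambda,\mu$, in which case
\begin{equation}\label{eq:e2}
e=\#\{\text{cuts}\}+\sum_{k-1,\,k\text{ both cuts}}\bigl(\min\{k,n-k,n_\lambda,n_\mu\}-1\bigr).
\end{equation}
Finally, $h^*(j)=\#\{i\mid h(i)>n-j\}$ denotes the reflection of $h$ in the anti-diagonal. The main theorem reads as follows.

\begin{theorem}\label{theo:main}
Let $A$ be any matrix and $h$ connected, and suppose that $X=\Hess(A,h)$ is not $\Fl(\C^n)$. Then $\Aut(X)$ is a linear algebraic group, and
\begin{enumerate}
\item the reductive part of $\Aut^0(X)$ is isomorphic to
\[
\Bigl(\prod_{\lambda,i}\GL_{b(\lambda,i)}(\C)\Bigr)\big/\C^*\ \times\ (\C^*)^{s+e};
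\]
\item $\pi_0\Aut(X)$ is isomorphic to $\Gamma(A,h)$ if $h\ne h^*$, and to $\Gamma(A,h)\times\{\pm1\}$ if $h=h^*$.
\end{enumerate}
\end{theorem}

We also find the unipotent part if $A$ is regular (one Jordan block for each eigenvalue) or semisimple.

\begin{theorem}\label{theo:full}
Let $X$ be as in Theorem~\ref{theo:main}.
\begin{enumerate}
\item If $A$ is regular, then $\Aut(X)$ is isomorphic to
\[
N(A,h)=\{g\in\PGL_n(\C)\mid g^{-1}Ag=\psi(A)\text{ for some admissible }\psi\}
\]
when $h\ne h^*$, and to $N(A,h)\rtimes\{\pm1\}$ when $h=h^*$.
\item If $A$ is semisimple, then $\Aut^0(X)\cong\bigl(\prod_\lambda\GL_{n_\lambda}(\C)\bigr)/\C^*\times(\C^*)^e$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) For regular semisimple $A$ we have $s=e=0$, and we recover the results on automorphisms quoted above.

(2) For regular nilpotent $A$, the dimension of $\Aut(X)$ is $2n-2$, $n+1$, $n$ in cases (I), (II), (III) respectively. In particular, the Peterson variety ($n\ge3$) has automorphism group $\bigl((R^\times/\C^*)\rtimes\Aut(R)\bigr)\rtimes\{\pm1\}$, where $R=\C[x]/(x^n)$.

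(3) We do not determine the unipotent part when $A$ is neither regular nor semisimple; see Section~\ref{sect:obs}.
\end{remark}

No GKM graph is available in this generality, and we use lines in its place. Every curve in $X$ is homologous to a sum of lines, so isomorphisms preserve lines. It follows that an isomorphism acts on $V_1$ by a projective transformation, up to duality. We then study its restrictions to the smaller Hessenberg varieties attached to subquotients of $\C^n$. The same method solves the isomorphism problem.

\begin{theorem}\label{theo:iso}
Let $h,h'$ be connected, $\Hess(A,h)\subsetneq\Fl(\C^n)$ and $\Hess(A',h')\subsetneq\Fl(\C^{n'})$. These two varieties are isomorphic if and only if $n'=n$, $h'\in\{h,h^*\}$, and $A'$ is conjugate to $\psi(A)$ for some $\psi$ admissible for $(A,h)$.
\end{theorem}

Section~\ref{sect:lines} deals with lines. Theorem~\ref{theo:iso} is proved in Section~\ref{sect:iso}, and Theorems~\ref{theo:main} and~\ref{theo:full} in Section~\ref{sect:aut}. Singular (co)homology has integer coefficients.

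\section{Lines in Hessenberg varieties}\label{sect:lines}

We write $X=\Hess(A,h)$, $X'=\Hess(A',h')$, $R=\C[A]$ and $d=\dim R$. Let $\cP_k$ be the span of $1,A,\dots,A^{k-1}$. If $v$ is a cyclic vector of $A$, the \emph{Krylov flag} $(\cP_kv)_k$ lies in $X$. By Tymoczko \cite{Ty}, $X$ is paved by affine spaces. Hence $H^1(X)=0$, and a class in $H^2(X)$ is determined by its degrees on curves.

\subsection{Stable flags and windows}
Choose a nondegenerate symmetric bilinear form for which $A$ is self-adjoint. Then
\begin{equation}\label{eq:iota}
\iota\colon\Hess(A,h)\to\Hess(A,h^*),\qquad \iota(V)_k=V_{n-k}^\perp,
\end{equation}
is an isomorphism, and an involution if $h=h^*$ (cf.\ \cite{BEHLLMS}).

\begin{lemma}\label{lemm:conn}
The map $X\to\PP^{n-1}$, $V\mapsto V_1$, is surjective with connected fibers. The same holds for $V\mapsto V_{n-1}$. In particular, $X$ is connected.
\end{lemma}

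\begin{proof}
Fix $v\ne0$. The pairs $(M,V)$ with $V\in\Hess(M,h)$ and $V_1=\C v$ form a vector bundle over $\Fl(\C^{n-1})$, hence an irreducible variety. Its projection to $\End(\C^n)$ is proper, and the Krylov flag of $v$ gives a rational section. So the finite part of the Stein factorization is birational, hence an isomorphism, and all fibers are nonempty and connected. For $V_{n-1}$, use \eqref{eq:iota}.
\end{proof}

Invariant subspaces are $A$-invariant unless we say otherwise. A flag $p$ is \emph{stable} if every $p_k$ is invariant. The set $\Sigma\subset X$ of stable flags is the fixed point set of the connected commutative group $R^\times$. The \emph{eigenvalue sequence} of $p\in\Sigma$ lists the eigenvalues of $A$ on the quotients $p_k/p_{k-1}$. The stable flags with a given sequence form a product of Springer fibers, which is projective and connected.

For $p\in\Sigma$ and $0\le a<b\le n$, put $Q=p_b/p_a$ and define the \emph{window}
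\[
X_p[a,b]=\{V\in X\mid V_j=p_j\text{ for }j\le a\text{ and for }j\ge b\}.
\]
It is the Hessenberg variety of $A|_Q$ and the connected function $j\mapsto\min\{h(a+j),b\}-a$. We call it \emph{full} if it equals $\Fl(Q)$, that is, if $A|_Q$ is a scalar or $h(a+1)\ge b$. For $U=p_k$ we have
\[
X_U:=\{V\in X\mid V_k=U\}\cong X_p[0,k]\times X_p[k,n].
\]

The dimension vector $\m=(m_\lambda)$ of an $R$-module lists the dimensions of its generalized eigenspaces. We put $|\m|=\sum m_\lambda$ and denote the unit vectors by $\e_\lambda$. The following fact, which is clear in a Jordan basis, is used whenever we choose a window. Let $Q$ be a direct sum of subquotients of distinct Jordan blocks of $A$, with dimension vector $(q_\lambda)$. Then for any $\m$ with $m_\lambda+q_\lambda\le n_\lambda$ for all $\lambda$, there is a window with $p_b/p_a\cong Q$ such that $p_a$ has dimension vector $\m$.

\subsection{Lines}
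Let $L_k=\det V_k^*$ and $\omega_k=c_1(L_k)$. A \emph{$k$-line} is a fiber of the map on $\Fl(\C^n)$ which forgets $V_k$. The lines are exactly the irreducible curves of degree one for the ample class $\sum\omega_k$. For $p\in\Sigma$, the $k$-line $C_k(p)$ through $p$ lies in $X$. If the $k$-th and $(k+1)$-st eigenvalues of $p$ differ, then $C_k(p)$ contains a second stable flag, in whose sequence they are interchanged. Therefore
\begin{equation}\label{eq:connected}
\text{the union of all the lines $C_k(p)$, $p\in\Sigma$, is connected.}
\end{equation}

\begin{lemma}\label{lemm:break}
Every irreducible curve in $X$ is homologous in $X$ to a sum of lines. Every $k$-line in $X$ is homologous to some $C_k(p)$.
\end{lemma}

\begin{proof}
For the second statement, apply Borel's fixed point theorem to $R^\times$ acting on the variety of $k$-lines in $X$, and then on a fixed line.

For the first, let $D\supset R$ be the product of the algebras generated by the individual Jordan blocks of $A$. It is a principal ideal ring, and $\C^n\cong D$ as a $D$-module. The group $D^\times$ acts on $X$ with finitely many fixed points. We use induction on the degree. By Borel's theorem on the Chow variety (cf.\ \cite{Hi}), we may assume that the curve $C$ is the closure of a one-dimensional orbit $D^\times V$.

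The subalgebra $D_0\subset D$ preserving $V$ has codimension one. So the annihilator $I\subset D_0$ of $D/D_0$ is an ideal of $D$ of codimension two. The module $DV_k$ is cyclic and $IDV_k\subset V_k\subset DV_k$. Hence each $V_k$ contains a $D$-submodule of codimension at most one.

Let $i$ be the least index such that $V_i$ is not a $D$-submodule. By the above, there is an $i$-dimensional $D$-submodule $W$ with $V_{i-1}\subset W\subset V_{i+1}$. Then $V_{i+1}=V_i+W$, so $AV_{i+1}\subset V_{h(i)}$. As $V_j$ is invariant for $j<i$, the $i$-lines through the points of $C$ lie in $X$. They form a $\PP^1$-bundle over the normalization of $C$, with two sections given by $V_i$ and $W$. The classes of two sections differ by a multiple of the fiber, and pairing with $\omega_i$ shows that the multiple is $\omega_i\cdot C>0$. So $C$ is homologous to the sum of $\omega_i\cdot C$ lines and an effective cycle of smaller degree.
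\end{proof}

\begin{proposition}\label{prop:types}
Let $f\colon X\to X'$ be an isomorphism. Then $n=n'$, and either $f$ maps $k$-lines to $k$-lines for all $k$, or it maps $k$-lines to $(n-k)$-lines for all $k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemm:break}, the lines are the irreducible curves which are not homologous to a sum of two or more curves. So $f$ preserves lines. The largest number of lines through a point of $X$ is $n-1$, whence $n=n'$. For $p\in\Sigma$, let $\tau_p$ be the permutation of $[n-1]$ such that $f(C_k(p))$ is a $\tau_p(k)$-line.

If $|j-k|\ge2$, then $X$ contains $C_j(p)\times C_k(p)$. On this surface, $f^*\omega_{\tau_p(j)}$ and $f^*\omega_{\tau_p(k)}$ are the classes of the two rulings, and the other $f^*\omega_i$ vanish. The relation $\sum\omega_i^2=\sum\omega_i\omega_{i+1}$ in $H^4(\Fl(\C^n))$ therefore forces $|\tau_p(j)-\tau_p(k)|\ge2$. So $\tau_p$ is an automorphism of the path $1,\dots,n-1$, that is, the identity or $k\mapsto n-k$.

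It remains to see that $\tau_p$ is independent of $p$. It is locally constant on $\Sigma$, so it suffices to compare two stable flags $p,q$ on one $k$-line. We have $\tau_p(k)=\tau_q(k)$, which is enough unless $n=2k\ge4$. In that case $f$ maps all $k$-lines to $k$-lines. The fibers of the surjection $X_p[k-2,k+1]\to\PP^2$, $V\mapsto V_{k-1}$, are points or $k$-lines. Hence $V\mapsto f(V)_{k-1}$ descends to a continuous map on $\PP^2$. Both $C_{k-1}(p)$ and $C_{k-1}(q)$ map isomorphically onto lines of $\PP^2$, so $f^*\omega_{k-1}$ has the same degree on them. Thus $\tau_p=\tau_q$.
\end{proof}

We call $f$ \emph{positive} in the first case; in the second case $\iota\circ f$ is positive. By Lemma~\ref{lemm:break}, a positive $f$ satisfies $f^*\omega_k=\omega_k$. Since $V_k$ is constant on an irreducible curve exactly when $\omega_k$ has degree zero on it,
\begin{equation}\label{eq:const}
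\text{$f(V)_k$ is constant on any connected closed subset on which $V_k$ is constant.}
\end{equation}
The positive automorphisms of $\Fl(\C^n)$ are the elements of $\PGL_n(\C)$ (\cite[pp.~75--76]{Ak}).

\subsection{The projective transformation of an isomorphism}
Let $f$ be positive. By Lemma~\ref{lemm:conn} and \eqref{eq:const}, the pairs $(V_1,f(V)_1)$ form the graph of a bijection of $\PP^{n-1}$. This graph is closed, so the bijection is an automorphism by Zariski's main theorem. The same holds for hyperplanes. Thus there are $g_f,g_f^\vee\in\PGL_n(\C)$ with
\[
f(V)_1=g_fV_1,\qquad f(V)_{n-1}=g_f^\vee V_{n-1}\qquad(V\in X).
\]

\begin{proposition}\label{prop:lat}
We have $f(p)=g_fp=g_f^\vee p$ for $p\in\Sigma$. If $X\ne\Fl(\C^n)$, then $g_f$ maps the $A$-invariant subspaces bijectively to the $A'$-invariant ones, and $h=h'$.
\end{proposition}

\begin{proof}
Let $U$ be invariant of dimension $k\in[n-1]$. By \eqref{eq:const}, $f(V)_k$ has a constant value $U'$ on $X_U$. By Lemma~\ref{lemm:conn}, the pair $(V_1,V_{n-1})$ takes on $X_U$ all values with $V_1\subset U\subset V_{n-1}$. Hence $g_fU\subset U'\subset g_f^\vee U$, and these three subspaces coincide. If $X\neq\Fl(\C^n)$, then $h'(1)<n$, so $A'g_fV_1\subset g_f^\vee V_{n-1}$ for all these pairs. This says that $A'U'\subset U'$. The same argument applies to $f^{-1}$.

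By \eqref{eq:const}, $f$ now maps $X_p[a,b]$ onto $X'_{f(p)}[a,b]$. For $b\ge a+2$, choose $p$ so that $A$ is not a scalar on $p_b/p_a$. Then $A'$ is not a scalar on $f(p)_b/f(p)_a$. One window is full if and only if the other is, so $h(a+1)\ge b$ if and only if $h'(a+1)\ge b$.
\end{proof}

That different functions $h$ give different \emph{subvarieties} for a fixed non-scalar $A$ is a result of Drellich \cite{Dr}.

We call $f$ \emph{normalized} if $X\ne\Fl(\C^n)$, $f$ is positive and $g_f=1$. A positive $f$ can be normalized by replacing it with $g_f^{-1}f$ and $A'$ with $g_f^{-1}A'g_f$. For a normalized $f$, the matrices $A$ and $A'$ have the same invariant subspaces. In particular they have the same $d$, which is the largest dimension of a cyclic subspace.

A normalized $f$ fixes $\Sigma$ pointwise and restricts to a positive isomorphism $f_Q$ on each window $X_p[a,b]$. We write
\[
\gamma=g_{f_Q},\qquad \gamma^\vee=g^\vee_{f_Q}\ \in\PGL(Q).
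\]
By Proposition~\ref{prop:lat}, both preserve every invariant subspace of $Q$. If the window is full, then $f_Q=\gamma=\gamma^\vee$. When $b=n$ and $U=p_a$, we write $g_U$ for $\gamma$. By Lemma~\ref{lemm:conn} and \eqref{eq:const},
\begin{equation}\label{eq:gU}
f(V)_{a+1}/U=g_U(V_{a+1}/U)\qquad\text{for all }V\in X_U.
\end{equation}

\section{Isomorphisms of Hessenberg varieties}\label{sect:iso}

From now on $X\ne\Fl(\C^n)$, so $n\ge3$ and $d\ge2$.

\subsection{Construction of isomorphisms}
Let $\kappa(k)$ be the number of cuts less than $k$.

\begin{proposition}\label{prop:construct}
For every admissible $\psi$ there is a normalized isomorphism $F_\psi\colon\Hess(A,h)\to\Hess(\psi(A),h)$.
\end{proposition}

\begin{proof}
In case (III) the two varieties are equal. In case (II), write $\psi=l'/l$ with $l,l'$ of degree at most one, and put $F_\psi(V)_k=l(A)^{-\kappa(k)}V_k$. At a cut $k$, both $l(A)$ and $l'(A)$ map $V_k$ into $V_{k+1}$. So $F_\psi(V)$ is a flag and lies in $\Hess(\psi(A),h)$. The inverse is $F_{\psi^{-1}}$.

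In case (I) we may take $\psi$ to be a polynomial. Put $B=\psi(A)$, so that $\C[B]=R$, and $q(x,y)=(\psi(x)-\psi(y))/(x-y)$. Symmetric polynomials in $x_1,\dots,x_k$ act on $\bigwedge^k\C^n$, with $x_i$ acting as $A$ on the $i$-th tensor factor. The operator $\Delta_k=\prod_{i<j\le k}q(x_i,x_j)$ is invertible, because $q$ has no zero on $(\Spec A)^2$. The Vandermonde determinant gives
\[
\Delta_j(v\wedge Av\wedge\dots\wedge A^{j-1}v)=v\wedge Bv\wedge\dots\wedge B^{j-1}v.
\]
A point of $X$ is the same as a chain of invariant subspaces from $0$ to $\C^n$, together with a generator $v$, up to scalars, of each successive quotient $U'/U$. The members of the flag between $U$ and $U'$ are $U+\langle v,\dots,A^{j-1}v\rangle$. Let $\lambda_1,\dots,\lambda_a$ be the eigenvalues of $A|_U$ with multiplicity, and $u=\prod_iq(\lambda_i,A)\in R^\times$. On $\det U\otimes\bigwedge^j(\C^n/U)$, the operator $\Delta_{a+j}$ is a nonzero multiple of $(\bigwedge^ju)\Delta_j$. It therefore sends the above member to $U+\langle uv,\dots,B^{j-1}uv\rangle$. So the automorphism $(\Delta_k)_k$ of $\prod_k\PP(\bigwedge^k\C^n)$ maps $X$ onto $\Hess(B,h)$, and $\Delta_1=1$.
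\end{proof}

For the Peterson variety, the existence of such isomorphisms is also explained by B\u{a}libanu's theorem \cite{Ba} that it is the closure of $R^\times/\C^*$ in the wonderful compactification.

\subsection{Bilinear equations}
In \cite{BEHLLMS}, the matrix of a Hessenberg hypersurface is recovered from a pencil of bilinear forms in $(V_1,V_{n-1})$. We extend this idea. Put
\[
\cL(X)=\{M\in\End(\C^n)\mid MV_1\subset V_{n-1}\text{ for all }V\in X\},
\]
and let $\delta$ be the least integer such that the iterate $h^\delta(1)$ equals $n$. Then $2\le\delta\le n-1$, and $\delta=n-1$ only in case (I). Consider the condition
\[
\text{$A$ is regular, \quad or \quad $h(1)=n-1$ and $d\ge3$.}\tag{$*$}
\]
It implies $\delta<d$.

\begin{lemma}\label{lemm:L}
Under $(*)$ we have $\cL(X)=\cP_\delta$.
\end{lemma}

\begin{proof}
Clearly $\cP_\delta\subset\cL(X)$. Let $M\in\cL(X)$. We first show that $Mv\in\cP_\delta v$ for general $v$.

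If $h(1)=n-1$, then $\delta=2$. For any hyperplane $H$ containing $v$ and $Av$, a flag with $V_1=\C v$, $V_{n-1}=H$ and $V_{n-2}\subset H\cap A^{-1}H$ lies in $X$. So $Mv\in\cP_2v$.

Let $A$ be regular and $v$ cyclic. Choose polynomials $l_1,\dots,l_{n-2}$ of degree at most one, invertible at $A$, such that $l_i=1$ for $i=h^t(1)-1$, $1\le t<\delta$. The subspaces $V_k=(l_1\cdots l_{k-1})(A)^{-1}\cP_kv$ form a flag, and $AV_i\subset V_{i+1}$ for these $i$. Hence $AV_j\subset V_{h^t(1)}\subset V_{h(j)}$ for $h^{t-1}(1)\le j<h^t(1)$, and $V\in X$. Write $Mv=r(A)v$ with $\deg r<n$. Then $(l_1\cdots l_{n-2}\,r)(A)\in\cP_{n-1}$. The products $l_1\cdots l_{n-2}$ span the polynomials of degree at most $n-1-\delta$, so $\deg r<\delta$.

The vectors $v,\dots,A^{\delta-1}v$ are independent outside the finitely many subspaces $\ker q(A)$, where $q$ divides the minimal polynomial and $\deg q=\delta-1\le d-2$. These subspaces have codimension at least two. So the coefficients in $Mv=\sum_{i<\delta} c_i(v)A^iv$ extend to regular functions on $\PP^{n-1}$, and they are constant.
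\end{proof}

\begin{lemma}\label{lemm:star}
Let $f$ be normalized, assume $(*)$, and let $c\in\GL_n(\C)$ represent $g_f^\vee$.
\begin{enumerate}
\item Both $A'$ and $c$ lie in $R$. If $A'=A$, then $c$ is a scalar.
\item If $A$ is regular and $h\ne(2,3,\dots,n,n)$, then $A'$ is a M\"obius transform of $A$.
\item If $h=(n-1,n,\dots,n)$ and $n\ge4$, then $A'$ is an affine transform of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\cL(X')=c\,\cL(X)$. So by Lemma~\ref{lemm:L} the elements $c^{-1}(A')^i$, $0\le i<\delta$, form a basis of $\cP_\delta$. This gives (1), because $\delta<d$ implies that only scalars multiply $\cP_\delta$ into itself.

(2) Let $\Lambda\colon R\to\C$ be the coefficient of $A^{n-1}$ in the basis $1,\dots,A^{n-1}$. The pairing $\Lambda(rr')$ is perfect, and $\cP_i^\perp=\cP_{n-i}$. Put $y_i=\Lambda(A'A^i)$. Since $A'$ multiplies a hyperplane of $\cP_\delta$ into $\cP_\delta$, the Hankel matrix $(y_{i+j})$, with $0\le i<\delta$ and $0\le j<n-\delta$, has rank at most one. It has at least two rows and two columns, so $(y_0,\dots,y_{n-2})$ lies on the cone over the rational normal curve (\cite[Lecture 1]{Ha}). Thus there is a nonzero $l(x)=\alpha+\beta x$ with $\alpha y_i+\beta y_{i+1}=0$ for $i\le n-3$. This means that $l(A)A'\in\cP_{n-2}^\perp=\cP_2$, say $l(A)A'=l'(A)$. If $l$ vanished at an eigenvalue, then $l'=al$ for some $a\in\C$, and $A'-a$ would have rank at most one. This is impossible for a regular matrix of order $n\ge3$. So $A'=(l'/l)(A)$.

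(3) We show by induction that $f(V)_k=V_k$. By \eqref{eq:const}, it suffices to find a connected closed subset through $V$ on which $V_k$ is constant and $V_{k-1}$ is not, for then $f(V)_k$ contains two different hyperplanes of $V_k$. For $k\ge3$ take the $(k-1)$-line. For $k=2$ take all flags in $X$ with the given $V_2$. They form a flag bundle over the zero set of a bilinear form in $(V_1,V_{n-1})\in\PP^1\times\PP^{n-3}$, and this zero set is connected and surjects onto $\PP^1$. Hence $c$ is a scalar and $A'\in\cP_2$.
\end{proof}

\begin{proposition}\label{prop:algebra}
If $f$ is normalized, then $\C[A']=\C[A]$.
\end{proposition}

\begin{proof}
Let $v$ be a vector with $\dim Rv=d$; such vectors span $\C^n$. We claim that $A$ and $A'$ commute on $Rv$. If $d=2$, this holds because they have the same eigenvectors in the plane $Rv$. If $d\ge3$, take a window $X_p[0,b]$ with $b=\max\{d,h(1)+1\}$ and $p_b\supset Rv$. It is not full and satisfies $(*)$, so Lemma~\ref{lemm:star}(1) applies. Thus $A'$ commutes with $A$ and preserves all $A$-invariant subspaces. Such a matrix is a polynomial in $A$ by Brickman and Fillmore \cite{BF}. The reverse inclusion follows by symmetry.
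\end{proof}

\subsection{Multipliers}
Let $f$ be normalized and $p\in\Sigma$. By \eqref{eq:gU}, $f$ acts on $C_k(p)=\PP(p_{k+1}/p_{k-1})$ by a triangular matrix. Consider the ratio of its eigenvalue on $p_k/p_{k-1}$ to its eigenvalue on $p_{k+1}/p_k$. This is a regular function on $\Sigma$, hence locally constant, and it involves only $p_{k-1},p_k,p_{k+1}$. So it depends only on the dimension vector $\m$ of $p_{k-1}$ and on the $k$-th and $(k+1)$-st eigenvalues $\lambda,\mu$ of $p$. We call it a \emph{multiplier} of $f$ and denote it by $\chi(\m;\lambda,\mu)$. In a window, the first multiplier can be read from $\gamma$ and the last one from $\gamma^\vee$.

\begin{lemma}\label{lemm:equal}
$\chi(\m;\lambda,\lambda)=1$.
\end{lemma}

\begin{proof}
If $\lambda$ has at least two Jordan blocks, choose $p$ so that $A$ is a scalar on $p_{k+1}/p_{k-1}$. Then $C_k(p)\subset\Sigma$, so $f$ fixes this line pointwise.

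Suppose that $\lambda$ has one block. In any window on which $A$ is regular we have $\gamma^\vee=\gamma c$ with $c\in\C[A|_Q]$. Indeed, this is clear for a full window, and otherwise it is Lemma~\ref{lemm:star}(1) for $\gamma^{-1}f_Q$. Taking $Q=J_2(\lambda)\oplus J_1(\nu)$ with $\nu\ne\lambda$, we get $\chi(\m+\e_\nu;\lambda,\lambda)=\chi(\m;\lambda,\lambda)$, since $c$ has a single eigenvalue on $J_2(\lambda)$. So we may assume $\m=i\e_\lambda$. In the window $X_p[0,i+2]$ with $Q=J_{i+2}(\lambda)$ we have $\gamma=1$. Hence $\gamma^\vee=c$ has a single eigenvalue, and the multiplier is $1$.
\end{proof}

\begin{proposition}\label{prop:first}
Let $f$ be normalized and write $A'=\varphi(A)$. There is an admissible $\psi$ such that $\psi(\lambda)=\varphi(\lambda)$ for all eigenvalues $\lambda$, and $\psi'(\lambda)=\varphi'(\lambda)$ for the non-semisimple ones.
\end{proposition}

\begin{proof}
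Let $Z$ be the divisor on $\C$ in which semisimple eigenvalues have multiplicity one and the other eigenvalues multiplicity two. We want $\psi$ to agree with $\varphi$ on $Z$. By Proposition~\ref{prop:algebra}, $\varphi$ is an embedding of the scheme $Z$. This settles case (I), as well as case (II) when $\deg Z\le3$ and case (III) when $\deg Z\le2$.

For an effective divisor $E\le Z$, let $Q_E$ be the cyclic $R$-module with characteristic divisor $E$. Its Jordan blocks have size at most two. If $Q_E$ is a submodule of the module $Q$ of a window, then $\gamma$ preserves these blocks and has one eigenvalue on each, by Lemma~\ref{lemm:equal}. So $\gamma$ commutes with $A$ on $Q_E$, and $\gamma^{-1}A'\gamma=\varphi(A)$ there.

In case (II) there are $k,k+1\in[n-2]$ of which exactly one is a cut. The windows $X_p[k-1,k+3]$ have Hessenberg function $(2,4,4,4)$ or $(3,3,4,4)$. Given $E$ of degree $4$, take $Q=Q_E$. By Lemma~\ref{lemm:star}(2), $\varphi$ agrees on $E$ with a M\"obius transformation. Two M\"obius transformations which agree on a divisor of degree $3$ are equal. Changing $E$ one point at a time, we see that the transformation does not depend on $E$.

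In case (III), let $j$ be a corner which is not a cut. The windows $X_p[j-1,h(j)+1]$ have Hessenberg function $(r-1,r,\dots,r)$ with $r\ge4$. Given $E$ of degree $3$, take $Q\supset Q_E$. By Lemma~\ref{lemm:star}(3), $\varphi$ agrees on $E$ with an affine transformation, which again does not depend on $E$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:iso}}
The conditions are sufficient by Proposition~\ref{prop:construct} and \eqref{eq:iota}. Conversely, let $f\colon X\to X'$ be an isomorphism. By Proposition~\ref{prop:types} we have $n=n'$. After replacing $h'$ by $(h')^*$ if necessary and conjugating $A'$, we may assume that $f$ is normalized. Then $h'=h$ by Proposition~\ref{prop:lat}. Take $\psi$ as in Proposition~\ref{prop:first}. Both $A'$ and $\psi(A)$ generate $R$, so the Jordan type of each at $\psi(\lambda)$ is that of $A$ at $\lambda$. Hence they are conjugate. \qed

\section{Automorphism groups}\label{sect:aut}

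Let $\Aut^+(X)$ be the group of positive automorphisms. By Propositions~\ref{prop:types} and~\ref{prop:lat}, $\Aut(X)=\Aut^+(X)$ if $h\ne h^*$, and $\Aut(X)=\Aut^+(X)\rtimes\langle\iota\rangle$ if $h=h^*$. Positive automorphisms preserve an ample class, so their graphs have the same Hilbert polynomial, and $\Aut^+(X)$ is an algebraic group of finite type. Put
\[
K=\ker\bigl(\Aut^+(X)\to\PGL_n(\C),\ f\mapsto g_f\bigr).
\]
Every irreducible component of $X$ contains a stable flag, and $K$ fixes these flags. So $K$ acts faithfully on jets of high order at finitely many points. Hence $K$ and $\Aut(X)$ are linear algebraic groups.

\subsection{Proof of Theorem~\ref{theo:full}(1)}
Let $A$ be regular. Then $X$ is irreducible of dimension $\sum(h(j)-j)$ by Precup \cite{Pr}, and the scheme defined by the conditions $AV_j\subset V_{h(j)}$ is reduced by Abe, Fujita and Zeng \cite{AFZ}. They also prove that $H^i(X,\mathcal O_X)=0$ for $i>0$, so that $\mathrm{Pic}(X)\cong H^2(X)$. The next lemma is a variant of their use of Bott's theorem.

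\begin{lemma}\label{lemm:sections}
The restriction $H^0(\Fl(\C^n),L_k)\to H^0(X,L_k)$ is bijective.
\end{lemma}

\begin{proof}
Tensor the Koszul resolution of $\mathcal O_X$ with $L_k$. The terms other than $L_k$ are filtered by line bundles of weights $\varpi-\sum_{(j,i)\in S}(\varepsilon_j-\varepsilon_i)$, where $\varpi=\varepsilon_1+\dots+\varepsilon_k$ and $S$ is a nonempty set of pairs with $i>h(j)$. It suffices to show that these line bundles have no cohomology. Put $\rho=(n-1,\dots,0)$ and $\nu=\rho-\sum_S(\varepsilon_j-\varepsilon_i)$. By Bott's theorem, we must show that $\varpi+\nu$ has two equal entries.

The vector $\nu$ is the score vector of the tournament on $[n]$ in which $j$ beats $i>j$ unless $(j,i)\in S$. Since $j$ always beats $j+1$ and $S\neq\emptyset$, the tournament contains a cyclic triple. The difference $|\rho|^2-|\nu|^2$ is twice the number of cyclic triples, and $\langle\varpi,\nu\rangle\le\langle\varpi,\rho\rangle$. Hence $|\varpi+\nu|<|\varpi+\rho|$. Both vectors have entries in $\{0,\dots,n\}$, with the same sum. So if the entries of $\varpi+\nu$ were distinct, it would be a permutation of $\varpi+\rho$, a contradiction.
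\end{proof}

\begin{claim}
Let $f\colon X\to X'$ be normalized, and let $A'=\psi(A)$ for a M\"obius transformation $\psi=l'/l$. Then $f(V)_k=u_kV_k$, where $u_k=l(A)^{-\kappa(k)}$.
\end{claim}

\begin{proof}
We use induction on $k$. Suppose that $k-1$ is a cut. For general $V$ the subspace $f(V)_{k-1}$ is not invariant, so
\[
f(V)_k=u_{k-1}(V_{k-1}+A'V_{k-1})\subset u_kV_k,
\]
and we are done because $X$ is irreducible.

Suppose that $k-1$ is not a cut, so that $u_k=u_{k-1}$. Let $V$ be a Krylov flag. Multiplying $V_1,\dots,V_{k-1}$ by $1+tA$ and keeping the other members, we get a curve in $X$, since $h(k-1)\ge k+1$. Along it $V_k$ is constant and $V_{k-1}$ is not. So \eqref{eq:const} gives $f(V)_k=u_kV_k$ for Krylov flags. On the other hand, $f^*L_k\cong L_k$, so by Lemma~\ref{lemm:sections} the map $V_k\mapsto u_k^{-1}f(V)_k$ is induced by a linear automorphism of $\bigwedge^k\C^n$. The Krylov flags are dense in $\Hess(A,(2,3,\dots,n,n))$, so the same lemma shows that their $k$-th Pl\"ucker vectors span $\bigwedge^k\C^n$. These vectors form an irreducible set of eigenvectors, and therefore the linear automorphism is a scalar.
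\end{proof}

Taking $\psi(x)=x$, we find that $K$ is trivial. The image of $\Aut^+(X)$ in $\PGL_n(\C)$ contains $N(A,h)$, because $gF_\psi\in\Aut^+(X)$ whenever $g^{-1}Ag=\psi(A)$. For the reverse inclusion, let $f$ be a normalized isomorphism. We must show that $A'=\psi(A)$ with $\psi$ admissible. In cases (I) and (II) this follows from Proposition~\ref{prop:algebra} and Lemma~\ref{lemm:star}(2).

In case (III), Lemma~\ref{lemm:star}(2) gives a M\"obius transformation $\psi$. Let $j$ be a corner which is not a cut. There is no cut $k$ with $j\le k<h(j)$, so $u_j=u_{h(j)}$, and the Claim gives $\psi(A)V_j\subset V_{h(j)}$ for all $V\in X$. By Lemma~\ref{lemm:L} for a window $X_p[j-1,h(j)+1]$, the matrix $\psi(A|_Q)$ is an affine function of $A|_Q$. Since $A|_Q$ is regular of order at least $4$, $\psi$ is affine. \qed

\subsection{The extra torus}
Let $A$ be arbitrary again. The multipliers define a homomorphism $\chi$ from $K$ to a product of copies of $\C^*$. Let $K_1$ be its kernel.

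\begin{proposition}\label{prop:torus}
There is a torus $\cT\cong(\C^*)^e$ in $K$ with $K=K_1\rtimes\cT$.
\end{proposition}

\begin{proof}
If $A$ has only one eigenvalue, then $e=0$, and $K=K_1$ by Lemma~\ref{lemm:equal}. So assume that it has at least two, and let $f\in K$. For invariant $U$ with dimension vector $\m$, the map $g_U$ is a scalar on each eigenspace of $\C^n/U$, and the $\chi(\m;\lambda,\mu)$ with $\lambda\ne\mu$ are the ratios of these scalars. Hence, for distinct $\lambda,\mu,\nu$,
\begin{equation}\label{eq:cocycle}
\chi(\m;\lambda,\mu)=\chi(\m;\mu,\lambda)^{-1}=\chi(\m;\lambda,\nu)\chi(\m;\nu,\mu),\qquad \chi(\mathbf 0;\lambda,\mu)=1,
\end{equation}
whenever the terms are defined. Moreover, for $\lambda\ne\mu$ and any $\nu$,
\begin{equation}\label{eq:shift}
\chi(\m+\e_\nu;\lambda,\mu)=\chi(\m;\lambda,\mu)
\end{equation}
unless $\nu$ is a semisimple eigenvalue in $\{\lambda,\mu\}$ and $|\m|+1$ is a cut. Indeed, outside this exception there is a window with eigenvalues $\lambda,\mu,\nu$, starting at $\m$, which is full or has $A|_Q$ regular. By Lemma~\ref{lemm:equal}, $\gamma$ has one eigenvalue on each generalized eigenspace of $Q$. In the regular case it therefore commutes with $A|_Q$. So $\gamma^\vee=\gamma$, by fullness or by Lemma~\ref{lemm:star}(1), and \eqref{eq:shift} follows. We now solve these relations and realize all solutions.

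\emph{Case 1: $A$ has at least three eigenvalues or is not semisimple.} We claim that
\[
\chi(\m;\lambda,\mu)=a_\lambda(m_\lambda)/a_\mu(m_\mu),\qquad\text{where } a_\lambda(i)=\chi(i\e_\lambda;\lambda,\mu).
\]
Here $a_\lambda$ is independent of $\mu$ and $a_\lambda(0)=1$, by \eqref{eq:cocycle}. By \eqref{eq:shift} the left side depends only on $(m_\lambda,m_\mu)$, so the formula follows from \eqref{eq:cocycle} if there is a third eigenvalue. Otherwise one eigenvalue, say $\mu$, is not semisimple; then the left side depends only on $m_\lambda$, and $a_\mu=1$.

Now use \eqref{eq:shift} with $\nu=\lambda$ and $m_\lambda=j-1$. The number $|\m|+1$ can be any of $j,\dots,j+n-n_\lambda-1$. So $a_\lambda(j)=a_\lambda(j-1)$ unless $(\lambda,j)$ is one of the pairs counted in \eqref{eq:e}.

Let $(\lambda,j)$ be such a pair. Put $N=A-\lambda$, so that $\C^n=\ker N\oplus\operatorname{im}N$. Given $V\in X$, let $k$ be the least index with $\dim(V_k\cap\ker N)=j$. Then $j\le k\le j+n-n_\lambda$, and $V_k$ is invariant. Indeed, either $k=j$ and $V_k\subset\ker N$, or $k-1$ is a cut and $NV_k=NV_{k-1}\subset V_k$.

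Let $t\in\C^*$ act on $\bigwedge\C^n$ by $t^{\max\{i-j,0\}}$ on $\bigwedge^i\ker N\otimes\bigwedge\operatorname{im}N$. This fixes $V_1,\dots,V_k$. On $V_k,\dots,V_n$ it acts as the element of $R^\times$ which is $t$ on $\ker N$ and $1$ on $\operatorname{im}N$. So it preserves $X\subset\prod_i\PP(\bigwedge^i\C^n)$ and defines an element of $K$. For this element $a_\lambda(j)/a_\lambda(j-1)=t$, and all other such ratios are $1$. These $e$ commuting actions give $\cT$.

\emph{Case 2: $A$ is semisimple with two eigenvalues $\lambda,\mu$.} Write $\chi(\m)=\chi(\m;\lambda,\mu)$, and call $|\m|+1$ the level of $\m$. Level $k$ contains $\min\{k,n-k,n_\lambda,n_\mu\}$ vectors $\m$. The relations say that $\chi(\mathbf 0)=1$, and that $\chi$ takes a single value on the union of levels $k$ and $k+1$ when $k\in[n-2]$ is not a cut. The solutions form a torus of the dimension in \eqref{eq:e2}.

Given a solution, choose numbers $c(\m)\ne0$ with $c(\m+\e_\lambda)/c(\m+\e_\mu)=\chi(\m)$. Let $c$ multiply the part of $\bigwedge\C^n$ of bidegree $\m$ by $c(\m)$, and let $V\in X$. If $\chi$ is constant on level $k$, then $c$ acts on $\PP(\bigwedge^k\C^n)$ as an element $r_k\in R^\times$, and we may take $r_k=r_{k+1}$ when $k$ is not a cut. If $\chi$ is not constant on level $k$, then $k$ is a cut. In that case $V_k\cap A^{-1}V_k$ is invariant and has codimension at most one in $V_k$, so again $cV_k=r_kV_k$ for some $r_k\in R^\times$, now depending on $V$.

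At a cut $k$ we have $RV_k=V_k+AV_k\subset V_{k+1}$, whence $R\,r_kV_k\subset r_{k+1}V_{k+1}$. At any other corner $j$ we have $r_j=r_{h(j)}$. So $(cV_k)_k\in X$, and $c$ defines an element of $K$ with the given multipliers. These elements form $\cT$.
\end{proof}

\subsection{Elements of finite order}
The next proposition shows that $K$ is connected and has reductive part $\cT$.

\begin{proposition}\label{prop:unipotent}
The group $K_1$ is unipotent.
\end{proposition}

\begin{proof}
First, $g_U$ is unipotent for every $f\in K_1$ and invariant $U$. If the window with $Q=\C^n/U$ is full, the ratios of consecutive diagonal entries of $g_U$ are multipliers, hence $1$. Otherwise $g_U$ normalizes $\C[A|_Q]$ by Proposition~\ref{prop:algebra}. Its diagonal entries on each Jordan block then form a geometric progression. The ratio is $1$ by Lemma~\ref{lemm:equal}, and all initial terms agree because $\chi(f)=1$.

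Let $D$ be as in the proof of Lemma~\ref{lemm:break}. Let $M_1,\dots,M_r$ be the Jordan blocks, let $\tau_i(z)\in D^\times$ scale $M_i$ by $z$, and let $\T$ be the torus generated by the $\tau_i$. Suppose that $K_1$ is not unipotent. By Mostow \cite{Mo}, $K_1\T$ has a Levi subgroup $L\supset\T$, and every reductive subgroup is conjugate into $L$. So $L\cap K_1$ is a nontrivial normal subgroup of $L$. Either it is finite and centralized by $\T$, or it meets a maximal torus containing $\T$ nontrivially. In both cases $K_1$ contains an element $f$ of prime order $\ell$ which commutes with $\T$. By the first paragraph, $f$ lies in the normal subgroup $K_0\subset K$ defined by $g_U=1$ for all $U$.

\begin{claim}
If a morphism $\phi\colon\PP^1\to X$ satisfies $f(\phi(t))=\phi(\zeta t)$ for a primitive $\ell$-th root of unity $\zeta$, then $\ell$ divides $\deg\phi^*\omega_k$ for all $k$.
\end{claim}

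To prove the claim, we first show that the fixed point set $X^f$ is connected. Put $H=K_0D^\times$. The semisimple element $f$ acts trivially on the connected commutative group $H/K_0$. So the identity component of its centralizer in $H$ maps onto $H/K_0$, and so does a Borel subgroup $P$ of that identity component. Each connected component of $X^f$ contains a $P$-fixed flag $V$. If $V_{k-1}$ is invariant, then the elements of $K_0$ do not move $V_k$, by \eqref{eq:gU}, and hence $D^\times$ fixes $V_k$. So $V\in\Sigma$ by induction. As $f$ fixes the lines $C_k(p)$ pointwise, $X^f$ is connected by \eqref{eq:connected}.

Since $f^*\omega_k=\omega_k$, the map $f$ lifts to the topological line bundle $L_k$. The $\ell$-th power of a lift is an $f$-invariant function $X\to\C^*$. It has a logarithm because $H^1(X)=0$, and the logarithm is $f$-invariant because $X^f\neq\emptyset$. So the lift can be rescaled to have order $\ell$. It then acts on the fibers over the connected set $X^f$ by a single root of unity. Its weights at $\phi(0)$ and $\phi(\infty)$ differ by $\zeta^{\pm\deg\phi^*\omega_k}$, which proves the claim.

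Next we show that $f$ is the identity on $X^{\T}$. A $\T$-fixed flag is a shuffle of flags in the $M_i$, and for a given shuffle the equations of $X$ are Hessenberg conditions on each of these flags. A Jordan block has only one invariant subspace of each dimension. So a connected component $Y$ of $X^\T$ is a product of Hessenberg varieties $Y_a$ of single Jordan blocks with connected Hessenberg functions. It contains a stable flag, so $f(Y)=Y$.

The classes $\omega_j$ of $Y_a$ are integral combinations of the $\omega_k|_Y$, so $f$ preserves them. As in \eqref{eq:const}, it follows that $f|_Y$ is a product of positive automorphisms $f_a$ of the $Y_a$. Each $f_a$ fixes the stable flag of $Y_a$, and by the Claim it fixes the lines through that flag pointwise. If $Y_a$ is a flag variety, this makes $f_a$ unipotent. Otherwise $g_{f_a}$ is unipotent by the geometric progression argument above, and it determines $f_a$ by the proof of Theorem~\ref{theo:full}(1). In both cases $f_a$ is the identity, since it has finite order.

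Finally, let $X_i$ be the fixed point set of $\tau_1,\dots,\tau_i$, so that $X_r=X^\T$ and $X_0=X$. Suppose that $f$ is the identity on $X_i$, and let $V^0\in X_i$. The flags $V$ with $\lim_{z\to0}\tau_i(z)V=V^0$ are the flags $(1+\xi)V^0$ with $\xi\in\Hom(\bigoplus_{j\ne i}M_j,M_i)$. They form a vector space on which $\tau_i(z)$ acts as the scalar $z$. Since
\[
(1+\xi)^{-1}A(1+\xi)=A+[A,\xi],
\]
those lying in $X_{i-1}$ form a linear subspace $E$. The map $f$ preserves $E$ and commutes with scalars, so it is linear on $E$.

If $f|_E$ is not the identity, there is an eigenvector $\xi$ with eigenvalue $\zeta\ne1$. Put $\phi(t)=(1+t\xi)V^0$, and let $k$ be the least index with $\xi V^0_k\not\subset V^0_k$. Then $\phi(t)_k=V^0_{k-1}+\C(v+t\xi v)$ for $v\in V_k^0\setminus V^0_{k-1}$. So $\deg\phi^*\omega_k=1$, contrary to the Claim. Hence $f$ is the identity on $X_{i-1}$. By descending induction $f$ is the identity on $X$, a contradiction.
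\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}
For $f\in\Aut^+(X)$, the map $g_f$ permutes the generalized eigenspaces of $A$. By Propositions~\ref{prop:construct}, \ref{prop:algebra} and~\ref{prop:first}, this defines a surjective homomorphism $\Aut^+(X)\to\Gamma(A,h)$. Let $G$ be its kernel.

Let $N\subset\PGL_n(\C)$ be the group of all $g$ such that $g^{-1}Ag=\varphi(A)$ for a polynomial $\varphi$ fixing each eigenvalue. The centralizer of $A$ in $\PGL_n(\C)$ has reductive part $Z_0=\bigl(\prod\GL_{b(\lambda,i)}(\C)\bigr)/\C^*$. An automorphism of $R$ which is trivial modulo the square of the radical is unipotent. So the quotient of $N$ by its unipotent radical is $Z_0\times\prod\C^*$, with one coordinate $\varphi'(\lambda)$ for each non-semisimple $\lambda$. The corresponding factor is realized by $\mathrm{diag}(1,t,t^2,\dots)$ on the Jordan blocks of $\lambda$.

The group $G/K$ lies in $N$ and contains the centralizer of $A$. By Propositions~\ref{prop:construct} and~\ref{prop:first}, its image in $Z_0\times\prod\C^*$ is $Z_0\times S$, where
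\[
S=\{(\psi'(\lambda))_{\lambda\text{ non-semisimple}}\mid \psi\text{ is admissible and fixes each eigenvalue}\}.
\]
In each of the cases (I), (II), (III), $S$ is a torus of dimension $s$. Unipotent groups over $\C$ are connected. So $G/K$ is connected, and so is $K$ by Propositions~\ref{prop:torus} and~\ref{prop:unipotent}. Thus $G=\Aut^0(X)$.

The reductive part of $G$ is an extension of $Z_0\times S$ by $\cT$. The preimage of $S$ is a central torus of dimension $s+e$, and the linear action of $Z_0$ on $X$ provides a complement. This proves (1).

We have also shown that $\pi_0\Aut^+(X)\cong\Gamma(A,h)$. This group acts faithfully on the eigenvalue sequences of stable flags by relabeling the entries, while $\iota$ reverses the sequences. The two actions commute, which proves (2). \qed

\subsection{Proof of Theorem~\ref{theo:full}(2)}
Let $A$ be diagonal, so that $\T$ is the diagonal torus. In the preceding proof $N=Z_0$, so it suffices to show that $K_1$ is trivial. As in \cite{MSZ}, we first exclude nonzero weights and then restrict to smaller varieties.

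Let $\xi\in\mathrm{Lie}(K_1)$ be a nonzero vector field of weight $\mu\ne0$. Let $\sigma$ be its image in the tangent bundle of the Grassmannian of $k$-planes, where $k$ and $V\in X$ are chosen so that $\sigma(V)\ne0$. For $I\subset[n]$ put $\tau_I=\prod_{i\in I}\tau_i$ and $\mu_I=\sum_{i\in I}\mu_i$. In a linear chart of the Grassmannian centered at $\lim_{z\to0}\tau_I(z)V_k$, the weights of $\tau_I$ lie in $\{-1,0,1\}$. Decomposing $\sigma(V)$ accordingly, we get
\[
\sigma(\tau_I(z)V)=z^{-\mu_I}(z^{-1}\sigma_{-1}+\sigma_0+z\sigma_1).
\]
This converges as $z\to0$. So if $\mu_I>0$, then $\mu_I=1$ and $\sigma$ does not vanish at the limit flag. It follows that $\mu=\varepsilon_i-\varepsilon_j$ for some $i\neq j$. Taking limits successively for all $I$ with $i\in I$ and $j\notin I$, we reach a $\T$-fixed flag at which $\sigma\ne0$. But this flag is stable, hence fixed by $K_1$, a contradiction. As $K_1$ is connected, it commutes with $\T$.

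Let $f\in K_1$. Then $g_U=1$ for all $U$, because $g_U$ acts by one scalar on all eigenspaces. Let $V\in X$. After reordering the basis, $V$ is spanned by the columns of a lower unitriangular matrix $u$. This big cell is the attracting set of the standard flag for a one-parameter subgroup of $\T$, so $f(V)$ is also given by such a matrix $u'$. Take the limit $z\to0$ under $\mathrm{diag}(z^{a_1},\dots,z^{a_n})$ with $a_1<\dots<a_k=\dots=a_n$. This replaces the first $k-1$ columns of $u$ and $u'$ by those of the identity matrix and keeps the other columns. By \eqref{eq:gU}, the $k$-th columns of $u$ and $u'$ agree. Since $k$ is arbitrary, $f(V)=V$. \qed

\section{An observation on the unipotent part}\label{sect:obs}

The group $K_1$ is trivial when $A$ is regular or semisimple, but it is not trivial in general. Suppose that $A^2=0\ne A$ and that $k$ is a cut. For $t\in\C$ put
\[
f_t(V)=\bigl(V_1,\dots,V_k,(1+tA)V_{k+1},\dots,(1+tA)V_n\bigr).
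\]
The subspace $V_k+AV_k$ is invariant and lies in $V_{k+1}$, so it lies in $(1+tA)V_{k+1}$. Any corner $j\ne k$ has $h(j)\le k$ or $j>k$. Hence $f_t$ preserves $X$. If $A$ is nonzero on $p_{k+2}/p_k$, then $f_t$ acts nontrivially on $C_{k+1}(p)$ for $t\ne0$. So the $f_t$ form an additive subgroup of $K_1$. By Propositions~\ref{prop:algebra} and~\ref{prop:unipotent}, the unipotent part of $\Aut^0(X)$ is always an extension of a unipotent subgroup of the normalizer of $\C[A]$ by $K_1$. Its explicit determination for matrices which are neither regular nor semisimple is left open.

\begin{thebibliography}{99}

\bibitem{AFZ}
H. Abe, N. Fujita, and H. Zeng,
\textit{Geometry of regular Hessenberg varieties},
Transform. Groups 25 (2020), 305--333.

\bibitem{Ak}
D. N. Akhiezer,
\textit{Lie Group Actions in Complex Analysis},
Vieweg, 1995.

\bibitem{Ba}
A. B\u{a}libanu,
\textit{The Peterson variety and the wonderful compactification},
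Represent. Theory 21 (2017), 132--150.

\bibitem{BF}
L. Brickman and P. A. Fillmore,
\textit{The invariant subspace lattice of a linear transformation},
Canad. J. Math. 19 (1967), 810--822.

\bibitem{BEHLLMS}
P. Brosnan, L. Escobar, J. Hong, D. Lee, E. Lee, A. Mellit, and E. Sommers,
\textit{Automorphisms and deformations of regular semisimple Hessenberg varieties},
arXiv:2405.18313.

\bibitem{Dr}
E. Drellich,
\textit{The containment poset of type $A$ Hessenberg varieties},
arXiv:1710.05412.

\bibitem{Ha}
J. Harris,
\textit{Algebraic Geometry: A First Course},
Grad. Texts in Math. 133, Springer, 1992.

\bibitem{Hi}
A. Hirschowitz,
\textit{Le groupe de Chow \'equivariant},
C. R. Acad. Sci. Paris S\'er. I Math. 298 (1984), 87--89.

\bibitem{IP}
E. Insko and M. Precup,
\textit{The singular locus of semisimple Hessenberg varieties},
J. Algebra 521 (2019), 65--96.

\bibitem{JKMSZ}
D. Jang, S. Kuroki, M. Masuda, T. Sato, and H. Zeng,
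\textit{Automorphisms of GKM graphs and regular semisimple Hessenberg varieties},
arXiv:2405.16399.

\bibitem{MSZ}
M. Masuda, T. Sato, and H. Zeng,
\textit{Unipotent radicals of automorphism groups of regular semisimple Hessenberg varieties},
arXiv:2611.04130.

\bibitem{Mo}
G. D. Mostow,
\textit{Fully reducible subgroups of algebraic groups},
Amer. J. Math. 78 (1956), 200--221.

\bibitem{Pr}
M. Precup,
\textit{The Betti numbers of regular Hessenberg varieties are palindromic},
Transform. Groups 23 (2018), 491--499.

\bibitem{Ty}
J. S. Tymoczko,
\textit{Linear conditions imposed on flag varieties},
Amer. J. Math. 128 (2006), 1587--1604.

\end{thebibliography}
\end{document}
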